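\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M_+}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dff}{\,df\,df}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{Sharp existence criteria for stationary solutions of coagulation equations with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

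\begin{abstract}
We determine when Smoluchowski's coagulation equation with a source has a stationary solution, for kernels $K$ which need not be comparable to a power law. We treat three classes of kernels, each containing the power law kernels classified by Ferreira, Lukkarinen, Nota and Vel\'azquez. In all three, a compactly supported source admits a stationary solution if and only if
\[
\frac1{\log y}\int_1^y\frac{K(x,y)}{K(1,x)K(1,y)}\,dx\to\infty\quad\text{as }y\to\infty .
\]
This is strictly weaker than the locality condition for the constant flux power law. For kernels comparable to $a(x)b(y)+b(x)a(y)$, with any monotone ratio $b/a$, we also remove all assumptions on the source. The necessary and sufficient condition is then that a killed random walk, whose steps are drawn from the source, has finite mean lifetime. The results extend to discrete and multicomponent models. Counterexamples show that the criterion does not hold for arbitrary kernels.
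\end{abstract}

\tableofcontents

\section{Introduction}

In an atmospheric aerosol, clusters merge irreversibly while new small clusters are continually supplied. If the two effects can balance, the size distribution $f$ solves
\begin{equation}\label{eq:stat}
0=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-\int_0^\infty K(x,y)f(x)f(y)\,dy+\eta(x),
\end{equation}
where $K$ is the coagulation kernel and $\eta$ is the source. Such a state is out of equilibrium, since it carries mass from the source to infinite size. We ask for which pairs $(K,\eta)$ it exists.

Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} answered this question for sources with compact support in $[1,\infty)$ and kernels with
\begin{equation}\label{eq:power}
K(x,y)\asymp x^{\gamma+\lambda}y^{-\lambda}+y^{\gamma+\lambda}x^{-\lambda},
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between positive constants. A solution exists exactly when $|\gamma+2\lambda|<1$. Bounded kernels had been studied in \cite{Dub}, and explicit kernels in \cite{Hay}. In \cite{FLNV2} the classification was extended to multicomponent systems and to the larger class
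\begin{equation}\label{eq:power2}
K(x,y)\asymp x^{-p}y^{\gamma+p}\quad\text{for }x\le y,
\end{equation}
where the condition is $\gamma+2p<1$. Lauren\c cot \cite{Lau} treated \eqref{eq:power} for integrable sources with arbitrary support. His existence theorem requires that all moments of $\eta$ of order in $[0,1)$ are finite, and that $K$ satisfies a monotonicity condition. The long time behaviour in the absence of stationary solutions is studied in \cite{CFFV,FFLNV}.

In these results the threshold coincides with the \emph{locality condition} \cite{CRZ,FLNV3}, which requires the power law $x^{-(\gamma+3)/2}$ to carry a finite flux. To our knowledge, no necessary and sufficient condition was available beyond \eqref{eq:power2}. We show that locality is in general not the right condition. For three large classes of kernels, existence is equivalent to
\begin{equation}\label{eq:crit}
\lim_{y\to\infty}\frac1{\log y}\int_1^y\frac{K(x,y)}{K(1,x)K(1,y)}\,dx=\infty .
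\end{equation}
This is Theorem \ref{thm:main}. In Theorem \ref{thm:all} we replace the two powers in \eqref{eq:power} by any two functions with a monotone ratio, and we characterize \emph{all} sources which admit a stationary solution. For \eqref{eq:power} itself the answer is
\begin{equation}\label{eq:powersource}
|\gamma+2\lambda|<1\quad\text{and}\quad\int\big(1+x^{|\gamma+2\lambda|}\big)\,\eta(dx)<\infty .
\end{equation}

Condition \eqref{eq:crit} has the following heuristic meaning. The obstruction to stationarity is a population of very large clusters which absorbs the source directly, a mechanism familiar from \cite{CFFV,FFLNV}. Suppose that such a population sits at size $y$ and absorbs monomers at rate $\ep$. The monomer concentration is then of order $1/\ep$. A cluster of size $x$ grows at speed $K(1,x)/\ep$ and is captured at rate $\ep K(x,y)/K(1,y)$. Hence the fraction of clusters reaching size $y$ is $e^{-\ep^2I}$, where $I$ is the integral in \eqref{eq:crit}. A fraction of order $1/y$ is needed to sustain the population, and \eqref{eq:crit} excludes this for every $\ep>0$. The proofs do not rely on this argument.

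We do not obtain a criterion for every kernel. In fact, we prove that \eqref{eq:crit} is not sufficient in general.

\subsection{On the choice of coagulation kernels}\label{sec:classes}

The three classes are defined by the following bounds for $1\le x\le y$. The functions $a$, $k$ and $\psi$ are positive and continuous.
\begin{itemize}
\item[(S)] \emph{Separable weights:} $K(x,y)\asymp a(x)a(y)k(x)$, with $k$ monotone.
\item[(H)] \emph{Homogeneous weights:} $K(x,y)\asymp x^{\frac{\gamma-1}2}y^{\frac{\gamma+1}2}\psi(y/x)$, with $\gamma\in\R$ and $\psi$ monotone.
\item[(P)] \emph{Multiscale power weights:} $K(y^s,y)\asymp y^{W(s)}$ for $0\le s\le1$, with $W$ Lipschitz.
\end{itemize}
The kernels \eqref{eq:power2} belong to all three, with $k(x)=x^{-\gamma-2p}$, $\psi(r)=r^{(\gamma+2p-1)/2}$ and $W(s)=\gamma+p-ps$. Class (H) contains every positive continuous kernel of homogeneity $\gamma$ for which $y^{-(\gamma+1)/2}K(1,y)$ is eventually monotone. Class (P) contains every kernel built from $x$, $y$ and positive constants by finitely many sums, products, quotients, real powers, maxima and minima. Indeed, these operations preserve the bound in (P) with $W$ continuous and piecewise affine. Such kernels arise when several collision mechanisms are combined.

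\subsection{Notations and plan of the paper}

We write $\R_*=(0,\infty)$ and $x\wedge y=\min\{x,y\}$. The set of admissible sizes $\Sigma$ is either $\R_*$ or $[1,\infty)$, and $\M(\Sigma)$ is the set of non-negative Radon measures on it. For a measure $\mu$ we denote the total mass by $\norm\mu$ and put $\bar\mu(z)=\mu((z,\infty))$. We abbreviate $f(dx)f(dy)$ by $df\,df$ and set
\[
\Delta\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y).
\]
The positive constants $c$ and $C$ may change from line to line.

Section \ref{sec:setting} contains the statements and two auxiliary lemmas. Sufficient conditions for existence are proved in Section \ref{sec:ex}, and necessary conditions in Section \ref{sec:nonex}. They are combined in Section \ref{sec:explicit}. Section \ref{sec:discrete} covers the discrete and multicomponent models, and Section \ref{sec:counter} contains the counterexamples.

\section{Setting and main results}\label{sec:setting}

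\subsection{Stationary injection solutions}

Throughout, $K:\Sigma^2\to\R_*$ is continuous and symmetric, and $\eta\in\M(\Sigma)$ is not zero.

\begin{definition}\label{def:sol}
A measure $f\in\M(\Sigma)$ is a stationary injection solution if, for every non-negative $\varphi\in C_c(\Sigma)$,
\begin{equation}\label{eq:weak}
\iint K\,\varphi(x)\dff=\frac12\iint K\,\varphi(x+y)\dff+\int\varphi\,d\eta<\infty .
\end{equation}
\end{definition}

For the kernels \eqref{eq:power}, finiteness in \eqref{eq:weak} is equivalent to $\int(x^{\gamma+\lambda}+x^{-\lambda})\,df<\infty$. Thus for $\Sigma=[1,\infty)$ we recover the definition in \cite{FLNV}. The equality in \eqref{eq:weak} is an identity between Radon measures, so it extends to all Borel functions $\varphi\ge0$. If $\iint K\dff<\infty$, then $\eta$ is finite and
\begin{equation}\label{eq:weak2}
\frac12\iint K\,\Delta\varphi\dff+\int\varphi\,d\eta=0\quad\text{for all bounded Borel }\varphi .
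\end{equation}

We use two standard invariances (cf.\ \cite{Dub,FLNV,Lau}). Multiplying $\eta$ by $\Lambda>0$ multiplies solutions by $\sqrt\Lambda$. Moreover, if $g>0$ is continuous, $f$ is a solution for $K$ if and only if $gf$ is a solution for the kernel
\begin{equation}\label{eq:gauge}
\frac{K(x,y)}{g(x)g(y)} .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\Sigma=[1,\infty)$, let $\eta$ have compact support, and let $K$ belong to one of the classes {\rm(S)}, {\rm(H)}, {\rm(P)}. A stationary injection solution exists if and only if \eqref{eq:crit} holds. This condition is equivalent to
\begin{align*}
&\lim_{y\to\infty}\frac1{\log y}\int_1^yk(x)\,dx=\infty&&\text{in class {\rm(S)}},\\
&\lim_{r\to\infty}\psi(r)=0&&\text{in class {\rm(H)}},\\
&\max_{0\le s\le1}\big[s+W(s)-(1+s)W(0)\big]>0&&\text{in class {\rm(P)}}.
\end{align*}
In class {\rm(H)}, compact support may be replaced by $\int x\,\eta(dx)<\infty$.
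\end{theorem}

The next theorem makes no assumption on the source. Since $a$ and $b$ can be exchanged, it covers every monotone ratio $b/a$.

\begin{theorem}\label{thm:all}
Let $a,b:\R_*\to\R_*$ be continuous, with $k=b/a$ non-increasing, and suppose that
\[
K(x,y)\asymp a(x)b(y)+b(x)a(y)\quad\text{on }\Sigma^2 .
\]
A stationary injection solution exists if and only if $\eta$ is finite and
\begin{equation}\label{eq:walk}
\sum_{n=1}^\infty\E\exp\Big(-\ep\sum_{i=1}^nk(S_i)\Big)<\infty\quad\text{for every }\ep>0,
\end{equation}
where $S_1,S_2,\dots$ are the partial sums of independent random variables with law $\eta/\norm\eta$.
\end{theorem}

For regular $k$ the criterion reduces to a single moment condition.

\begin{corollary}\label{cor:moment}
\begin{itemize}
\item[(a)] In Theorem \ref{thm:all}, the condition $\int(1+1/k)\,d\eta<\infty$ is necessary for existence. If $xk(x)$ is non-decreasing and unbounded on $[1,\infty)$, it is also sufficient. For the kernels \eqref{eq:power}, a solution exists if and only if \eqref{eq:powersource} holds.
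\item[(b)] Let $\Sigma=[1,\infty)$ and let $K$ be in class {\rm(S)} with $k$ non-decreasing. A solution exists if and only if $\int(1/k)\,d\eta<\infty$.
\end{itemize}
\end{corollary}

Thus in class (S) the existence problem is settled for every source. The moment in \eqref{eq:powersource} already appears in the a priori estimates of \cite[Proposition 2.3]{Lau}.

\begin{remark}[Existence without locality]
The kernel $K(x,y)=(x+y)\log^{-\sigma}(x/y+y/x)$ is in class (H) with $\gamma=1$. It has stationary solutions if and only if $\sigma>0$. The mass flux of the power law $x^{-2}$ is bounded below by a multiple of $\int_2^\infty(\log r)^{1-\sigma}\,dr/r$, which is infinite for $\sigma\le2$.
\end{remark}

\begin{remark}[Intermediate sizes matter]
The kernel given by $K(x,y)=\min\{x,y^2/x^3\}$ for $1\le x\le y$ is in class (P) and has stationary solutions. The kernel $1/x+1/y$ has none. Yet the two kernels are comparable on the diagonal, and also when $x$ is bounded.
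\end{remark}

\begin{remark}[Finite injected mass is not enough]
Let $x_1=10^8$ and $x_{j+1}=\exp(x_j^{1/4})$. Let $K=k(x)+k(y)$, where $k$ is continuous, non-increasing, and equal to $x_{j+1}^{-1/2}$ on $[2x_j,x_{j+1}]$. For $j\ge2$ and $x_j\le y\le x_{j+1}$ we have $\int_1^yk\ge(x_j-1)x_j^{-1/2}$ and $\log y\le x_j^{1/4}$. So every source with compact support in $[1,\infty)$ admits a solution. The source $\sum_jk(2x_j)\delta_{2x_j}$ has finite moments of all orders, but admits none by Corollary \ref{cor:moment}(a).
\end{remark}

\begin{remark}[Densities]
In Theorem \ref{thm:all}, if $\eta$ has a density, then so does every solution. Indeed, $\iint K\dff<\infty$ (see Section \ref{sec:nonex}). Let $f_s$ be the singular part of $f$, and test \eqref{eq:weak} with the indicator of a null set carrying $f_s$. This gives $\iint K\,df_s\,df\le\frac12\iint K\,df_s\,df_s$, so $f_s=0$. In particular, the monotonicity condition on $K$ in \cite{Lau} is not needed for the existence of integrable solutions.
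\end{remark}

\subsection{Two auxiliary lemmas}

The first lemma uses the test function $x\wedge z$, as in \cite[Proposition 2.1]{Lau}.

\begin{lemma}\label{lem:flux}
Let $f$ be a stationary injection solution with $\iint K\dff<\infty$. Then
\begin{equation}\label{eq:flux}
\int(x\wedge z)\,\eta(dx)\le\frac12\iint_{\{x+y>z\}}(x\wedge y\wedge z)K\dff\quad\text{for all }z>0,
\end{equation}
and $\iint(x\wedge y)K\dff=\infty$. If $\Sigma=[1,\infty)$, the last conclusion holds for every solution.
\end{lemma}

\begin{proof}
For $\varphi(x)=x\wedge z$ we have $0\le-\Delta\varphi\le(x\wedge y\wedge z)\one_{\{x+y>z\}}$, so \eqref{eq:weak2} gives \eqref{eq:flux}. If $\iint(x\wedge y)K\dff$ were finite, letting $z\to\infty$ would give $\eta=0$. The last assertion follows since $x\wedge y\ge1$ on $[1,\infty)^2$.
\end{proof}

Let $k:\R_*\to\R_*$ be non-increasing. Let $\mu$ be a probability measure on $\R_*$, and let $(S_n)$ be the random walk with step law $\mu$ and $S_0=0$. We define
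\begin{equation}\label{eq:U}
U^\mu_\ep(x)=\sum_{n=0}^\infty\E\exp\Big(-\ep\sum_{i=0}^nk(x+S_i)\Big),\qquad x>0 .
\end{equation}
This is the mean lifetime of the walk started at $x$ and killed at rate $\ep k$. It is non-decreasing in $x$, and conditioning on the first step gives
\begin{equation}\label{eq:rec}
e^{\ep k(x)}U^\mu_\ep(x)=1+\E\,U^\mu_\ep(x+S_1).
\end{equation}

\begin{lemma}\label{lem:U}
\begin{itemize}
\item[(a)] If $U_\ep^\mu$ is finite at one point, it is finite everywhere.
\item[(b)] If $\norm\eta=1$, then \eqref{eq:walk} holds if and only if $U^\eta_\ep$ is finite for every $\ep>0$.
\item[(c)] Suppose that $c>0$, $x_0>0$, and that a Borel function $\Phi:[x_0,\infty)\to[0,\infty)$ satisfies $c+\E\,\Phi(x+S_1)\le(1+\ep k(x))\Phi(x)$ for $x\ge x_0$. Then $U_\ep^\mu$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $s_0>0$ with $\PP(S_1\ge s_0)>0$. By \eqref{eq:rec} and monotonicity, finiteness at $x$ implies finiteness on $(0,x+s_0]$. This proves (a). The series in \eqref{eq:walk} equals $\E\,U_\ep^\eta(S_1)$, which is at most $\E\,U_\ep^\eta(1+S_1)\le e^{\ep k(1)}U_\ep^\eta(1)$. Together with (a), this proves (b). In (c) we have $\Phi(x)\ge e^{-\ep k(x)}(c+\E\,\Phi(x+S_1))$, and iteration gives $\Phi\ge c\,U^\mu_\ep$ on $[x_0,\infty)$.
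\end{proof}

\section{Existence results: Continuous model}\label{sec:ex}

As in \cite{FLNV,Lau}, we solve a truncated problem and pass to the limit. The main task is to show that no part of the approximate solutions escapes to infinite size.

\subsection{The truncated problem}

Let $I_n=\Sigma\cap[1/n,n]$, let $\eta_n$ be the restriction of $\eta$ to $I_n$, and let $\zeta_n(x)=1\wedge(n-x)_+$. We only consider $n$ so large that $\eta_n\ne0$.

\begin{lemma}\label{lem:trunc}
There is a finite measure $f_n\ge0$ on $I_n$ such that, for all locally bounded Borel $\varphi$,
\begin{equation}\label{eq:trunc}
\iint K\,\varphi(x)\,df_n\,df_n=\frac12\iint K\,(\zeta_n\varphi)(x+y)\,df_n\,df_n+\int\varphi\,d\eta_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<m_1\le K\le m_2$ on $I_n^2$, and put $M=(2\norm{\eta_n}/m_1)^{1/2}$ and $\tau=1/(m_2M)$. For $f\in\M(I_n)$ with $\norm f\le M$, define a measure $Tf$ on $I_n$ by
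\[
\int\varphi\,dTf=\int\varphi\,df+\tau\int\varphi\,d\eta_n+\tau\iint K\Big[\frac12(\zeta_n\varphi)(x+y)-\varphi(x)\Big]\dff .
\]
The choice of $\tau$ gives $Tf\ge0$. With $s=\norm f$ we have $\norm{Tf}\le s+\tau(\norm{\eta_n}-m_1s^2/2)$. The right-hand side is non-decreasing on $[0,M]$ and equals $M$ at $s=M$. So $T$ is a weak-$*$ continuous map of a weak-$*$ compact convex set into itself. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{eq:trunc}.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that for every $L\ge1$ there is a continuous $g:\Sigma\to\R_*$ such that the kernel \eqref{eq:gauge} is bounded on $\{x\le L\}$ and the measures $gf_n$ are bounded and tight on $\Sigma$. Then a stationary injection solution exists.
\end{lemma}

\begin{proof}
The $f_n$ are locally bounded, so a subsequence converges vaguely to some $f\in\M(\Sigma)$. Let $\varphi\in C_c(\Sigma)$ vanish beyond $L$, and take the corresponding $g$. By tightness, $gf_n\otimes gf_n$ converges narrowly to the finite measure $gf\otimes gf$. After division by $g(x)g(y)$, the functions $K\varphi(x)$ and $K\varphi(x+y)$ are bounded and continuous. Since $\zeta_n\varphi=\varphi$ for large $n$, \eqref{eq:trunc} converges to \eqref{eq:weak}.
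\end{proof}

In the rest of this section we write $f=f_n$, and all constants are independent of $n$. For $\varphi\ge0$, \eqref{eq:trunc} gives
\begin{equation}\label{eq:sub}
-\frac12\iint K\,\Delta\varphi\dff\le\int\varphi\,d\eta .
\end{equation}
Applying this to $\varphi\one_{(0,z]}$ yields
\begin{equation}\label{eq:basic}
\iint_{\{x\le z<x+y\}}K\,\varphi(x)\dff\le\int\varphi\,d\eta+\frac12\iint_{\{x+y\le z\}}K\,\Delta\varphi\dff .
\end{equation}
The domain on the left contains $\{x\le z\le y\}$.

\begin{lemma}\label{lem:median}
Let $g,\theta>0$ be continuous, with $\Delta\theta\le0$. For every Borel set $B\subset\Sigma$,
\begin{equation}\label{eq:median}
\Big(\int_Bg\,df\Big)^2\inf_{x,y\in B,\ x\le y}\frac{\theta(x)K(x,y)}{g(x)g(y)}\le4\int\theta\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
Choose $z$ so that each of $B\cap(0,z]$ and $B\cap[z,\infty)$ carries at least half of $\int_Bg\,df$. Use \eqref{eq:basic} with $\varphi=\theta$, restricting the left-hand side to the product of these two sets.
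\end{proof}

For $\theta(x)=x$ and dyadic intervals $B$, this is the local estimate of \cite{FLNV}. Related estimates are used to prove gelation in \cite{EMP,Fou}. The choice of a median allows $B$ to be a half-line.

\subsection{Sufficient conditions for general kernels}

In this subsection $\Sigma=[1,\infty)$.

\begin{proposition}\label{prop:ex1}
Let $g_L(y)=\max_{1\le u\le L}K(u,y)$. Let $\theta>0$ be continuous, with $\Delta\theta\le0$ and $\int\theta\,d\eta<\infty$. Suppose that
\[
\lim_{x\to\infty}\ \inf_{y\ge x}\frac{\theta(x)K(x,y)}{g_L(x)g_L(y)}=\infty\quad\text{for every }L\ge1 .
\]
Then a stationary injection solution exists.
\end{proposition}

\begin{proof}
Lemma \ref{lem:median} with $B=[1,R]$ and with $B=[R,\infty)$ shows that the measures $g_Lf_n$ are bounded and tight. For $x\le L$ we have $K(x,y)\le g_L(y)\le C_Lg_L(x)g_L(y)$. Hence Lemma \ref{lem:limit} applies.
\end{proof}

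We call $K$ \emph{doubling} if $K(x',y)\asymp K(x,y)$ for $1\le x\le x'\le2x$ and $y\ge1$. For such kernels it is enough that large clusters interact strongly with \emph{some} smaller size. Define
\[
h(x,y)=\frac{xK(x,y)}{K(1,x)K(1,y)},\qquad h^*(y)=\max_{1\le x\le y}h(x,y).
\]

\begin{proposition}\label{prop:ex2}
Suppose that $K$ is doubling, that $\eta$ has compact support, and that $h^*(y)=y^{\rho+o(1)}$ as $y\to\infty$ for some $\rho>0$. Then a stationary injection solution exists.
\end{proposition}

\begin{proof}
We apply \eqref{eq:gauge} with $g=K(1,\cdot)$, keeping the function $h$. The new kernel is doubling, $K(1,\cdot)$ is constant, and $h(x,y)=xK(x,y)$. In particular $K$ is bounded on each strip $\{x\le L\}$, and it suffices to show that $(f_n)$ is bounded and tight. By doubling there is $q\ge1$ with
\begin{equation}\label{eq:doub}
h(x,y)\ge c\,\min\{x/x',x'/x\}^q\,h(x',y)\quad\text{for all }x,x',y\ge1 .
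\end{equation}
Hence $cx^{-q}\le h(x,y)\le Cx^q$, and $\rho\le q$. We fix
\[
\tau=\frac\rho{2q},\qquad\sigma=\frac{\rho\tau}4,\qquad\delta=\frac\sigma q,\qquad m>\frac{q+1+2\sigma}\delta .
\]
Note that $\tau\le1/2$, $2\sigma\le\rho/4$ and $\delta\le\tau/4$. Put $M(y)=1+f([1,y))$. We claim that there is $y_0$, independent of $n$, such that
\begin{equation}\label{eq:claim}
f([y,2y))\le y^{-\sigma}M(y)\quad\text{for }y\ge y_0 .
\end{equation}
The claim implies $M(2y)\le(1+y^{-\sigma})M(y)$, and $M(y_0)$ is bounded by Lemma \ref{lem:median}. So $M\le C$ and $f([y,\infty))\le Cy^{-\sigma}$, as required.

Suppose that \eqref{eq:claim} fails at some large $y$. Choose $z\in[1,y]$ with $h(z,y)=h^*(y)$. Since $h(z,y)\le Cz^q$, we have $z\ge y^\tau$. Lemma \ref{lem:median} with $\theta(x)=x$, $g=1$ and $B=[y,2y)$ gives $h(y,y)\le Cy^{2\sigma}$. By \eqref{eq:doub} it follows that $(z/y)^q\le y^{-3\rho/4+o(1)}$, so $z\le y^{1-\tau}$.

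Let $z_1=zy^{-\delta}\ge y^{3\tau/4}$. For $x\in[z_1/2,z]$, \eqref{eq:doub} and the bound $z\le y^{1-\tau}$ give
\begin{equation}\label{eq:window}
\begin{split}
\int_{[y,2y)}h(x,x')f(dx')&\ge M(y)\,y^{\rho-2\sigma+o(1)},\\
\int_{[1,x]}h(x',x)f(dx')&\le M(y)\,h^*(x)\le M(y)\,y^{\rho-4\sigma+o(1)} .
\end{split}
\end{equation}
Let $\omega(x)=\max\{1,x/z_1\}^m$ and $\varphi(x)=x\omega(x)$. Since $\varphi$ is linear on $[1,z_1]$ and $\varphi'\le(m+1)\omega$,
\[
\Delta\varphi(x,x')\le(m+1)2^m\,x'\omega(x)\one_{\{x>z_1/2\}}\quad\text{for }x'\le x .
\]
Also $\int\varphi\,d\eta=J:=\int x\,d\eta$ when $y$ is large. Let $P<\infty$ be the left-hand side of \eqref{eq:basic}. Then
\begin{align*}
P&\le J+C\int_{[z_1/2,z]}\omega(x)\int_{[1,x]}h(x',x)f(dx')f(dx),\\
P&\ge\int_{[z_1/2,z]}\omega(x)\int_{[y,2y)}h(x,x')f(dx')f(dx).
\end{align*}
By \eqref{eq:window}, $P\le J+P/2$ for large $y$, so $P\le2J$.

Finally, we use \eqref{eq:sub} with $\one_{(z,\infty)}$, which vanishes on the support of $\eta$. If $x+x'>z$, one of $x,x'$ exceeds $z/2$. Therefore
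\[
\iint_{\{x,x'>z\}}K\dff\le\iint_{\{x,x'\le z<x+x'\}}K\dff\le\frac{2P}{\varphi(z/2)}\le Cy^{-m\delta}.
\]
The square $[y,2y)^2$ alone contributes at least $cy^{-2\sigma-q-1}$ to the left-hand side. For large $y$ this contradicts the choice of $m$, and \eqref{eq:claim} follows.
\end{proof}

\subsection{Arbitrary sources}

We now prove the existence part of Theorem \ref{thm:all}. By the two invariances we may assume that $\norm\eta=1$ and
\begin{equation}\label{eq:sum}
c_1\big(k(x)+k(y)\big)\le K(x,y)\le c_2\big(k(x)+k(y)\big).
\end{equation}
We assume \eqref{eq:walk}, take $n$ so large that $\norm{\eta_n}\ge1/2$, and write $\nu=kf$. We begin with the small sizes.

\begin{lemma}\label{lem:small}
We have $\norm\nu\le C$, and $\nu((0,r])\le C\eta((0,r])$ for all $r>0$.
\end{lemma}

\begin{proof}
Taking $\varphi=1$ in \eqref{eq:trunc} gives $1/2\le\iint K\dff\le2$, so $1/(4c_2)\le\norm f\,\norm\nu\le1/c_1$. Taking $\varphi=\one_{(0,r]}$ gives $\iint_{\{x\le r\}}K\dff\le2\eta((0,r])$. Hence
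\[
\nu((0,r])\le\frac{2\eta((0,r])}{c_1\norm f}\le\frac{8c_2}{c_1}\,\eta((0,r])\,\norm\nu .
\]
For a small fixed $r_0$ this yields $\nu((0,r_0])\le\norm\nu/2$. Then $\norm\nu\le2k(r_0)\norm f\le2k(r_0)/(c_1\norm\nu)$, and both claims follow.
\end{proof}

Next we turn \eqref{eq:walk} into a Lyapunov function. Put $\kappa(x)=k(1+x)$ for $x\ge0$. This function is bounded and non-increasing, and $\kappa\le k$.

\begin{lemma}\label{lem:lyap}
For each $\ep\in(0,1]$ there are non-decreasing functions $\varphi>0$ and $\ell\ge1$ on $[0,\infty)$, with $\ell(x)\to\infty$ as $x\to\infty$, such that for all $x\ge0$ and $R>0$
\begin{align}
\ell(x)+\int[\varphi(x+y)-\varphi(x)]\,\eta(dy)&\le\ep\,\kappa(x)\varphi(x),\label{eq:lyap1}\\
\varphi(x+R)-\varphi(x)&\le C_R\,\ep\,\kappa(x)\varphi(x).\label{eq:lyap2}
\end{align}
The constant $C_R$ does not depend on $\ep$.
\end{lemma}

\begin{proof}
Choose $\ep'>0$ with $e^{\ep'\kappa}-1\le\ep\kappa$ on $[0,\infty)$, and set
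\[
\varphi(x)=\sum_{j=0}^\infty\E\Big[\ell(x+S_j)\exp\Big(-\ep'\sum_{i=0}^j\kappa(x+S_i)\Big)\Big].
\]
The number $\varphi(0)$ is the integral of $\ell$ against a measure of total mass $U^\eta_{\ep'}(1)<\infty$. We can therefore choose a non-decreasing unbounded $\ell\ge1$ with $\varphi(0)<\infty$. The function $\varphi$ is non-decreasing, and $e^{\ep'\kappa(x)}\varphi(x)=\ell(x)+\E\,\varphi(x+S_1)$. As in Lemma \ref{lem:U}(a), it is finite everywhere. This proves \eqref{eq:lyap1}.

Choose $s_0>0$ with $p_0=\eta([s_0,\infty))>0$. By \eqref{eq:lyap1}, $\varphi(x+s_0)\le(1+\ep\kappa(x)/p_0)\varphi(x)$. Since $\kappa$ is non-increasing, $\varphi(x+R)\le(1+\ep\kappa(x)/p_0)^{\lceil R/s_0\rceil}\varphi(x)$. As $\ep\kappa\le k(1)$, this gives \eqref{eq:lyap2}.
\end{proof}

The following is the key estimate. We split the tail of $f$ at a low quantile. The part above the quantile acts as a sink on the part below it, and the part below is too small to compensate for this by its own collisions.

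\begin{lemma}\label{lem:key}
Let $\delta=c_1/(16c_2)$. For all $R,\alpha>0$ there are $R'>R$ and $C'>0$, independent of $n$, such that $\bar f(R)\ge\alpha$ implies
\[
\bar f(R)\le C'\quad\text{and}\quad\bar f(R')\le\bar f(R)-\delta\alpha/2 .
\]
\end{lemma}

\begin{proof}
Put $A=\bar f(R)\ge\alpha$, and choose $z>R$ with
\[
f((R,z))\le\delta A\le f((R,z]).
\]
Then $f([z,\infty))\ge A/2$. By Lemma \ref{lem:small} and the monotonicity of $k$, there is $M$ independent of $n$ with $(f+\nu)((0,R])\le M$. We fix $\ep\in(0,1]$, depending on $R$ and $\alpha$ but not on $n$, so that for all $A\ge\alpha$
\begin{equation}\label{eq:epschoice}
2c_2C_RM\ep\le\frac{c_1A}8,\qquad\ep\big[1+2c_2C_RM(M+\delta A)\big]\le\frac{c_1A}8\,\delta\alpha .
\end{equation}
Let $\varphi$ and $\ell$ be given by Lemma \ref{lem:lyap}. For $u\ge0$ define
\[
N(u)=\kappa(u)\varphi(u),\qquad\chi_u(x)=\varphi(u+x)-\varphi(u),\qquad G_t(u)=\frac1{N(u)}\int_{(0,t]}\chi_u\,d\nu .
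\]
Each $G_t(u)$ is finite. Let $\Gamma_t=\sup_{u\ge0}G_t(u)$, with $\Gamma_t=0$ for $t\le0$. Since $\kappa(u+x)\le\kappa(u)\wedge k(x)$,
\begin{equation}\label{eq:N}
N(u+x)\le N(u)+k(x)\chi_u(x).
\end{equation}

We show that $\Gamma_t\le\delta\alpha$ for all $t\le z$, by induction in steps of length $R$. Let $0<t\le z$ and assume that $\Gamma_{t-R}\le\delta\alpha$. We apply \eqref{eq:basic} at the level $t$ to the test function $\chi_u$. For $y\le x$ we have $K\le2c_2k(y)$ and $\Delta\chi_u(x,y)\le\chi_{u+x}(y)$. Using also $f([t,\infty))\ge A/2$ and \eqref{eq:lyap1}, we obtain
\begin{equation}\label{eq:G}
\frac{c_1A}2N(u)G_t(u)\le\ep N(u)+2c_2\iint_{\{y\le x,\ x+y\le t\}}\chi_{u+x}(y)\,\nu(dy)f(dx).
\end{equation}
By \eqref{eq:lyap2} and \eqref{eq:N}, the part of the double integral with $y\le R$ is at most
\[
C_RM\ep\int_{(0,t)}N(u+x)f(dx)\le C_RM\ep\,N(u)\big(M+\delta A+G_t(u)\big).
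\]
In the remaining part, both $x$ and $y$ lie in $(R,t-R)$. It is therefore at most
\[
\Gamma_{t-R}\int_{(R,t-R)}N(u+x)f(dx)\le\Gamma_{t-R}\,N(u)\big(\delta A+\Gamma_{t-R}\big)\le2\delta^2\alpha A\,N(u).
\]
We insert these bounds in \eqref{eq:G}. By \eqref{eq:epschoice} and $4c_2\delta=c_1/4$,
\[
\frac{c_1A}2G_t(u)\le\frac{c_1A}8\delta\alpha+\frac{c_1A}8G_t(u)+\frac{c_1A}4\delta\alpha .
\]
Thus $G_t(u)\le\delta\alpha$, which completes the induction.

By \eqref{eq:lyap1} we have $\ell\le k\varphi$. Taking $u=0$ and $t=z$ gives
\[
\int_{(0,z]}\ell\,df\le\int_{(0,z]}\varphi\,d\nu\le\varphi(0)\norm\nu+\delta\alpha N(0)\le C'' ,
\]
with $C''$ independent of $n$. Since $\ell\ge1$, we get $\delta A\le C''$. Choose $R'>R$ with $\ell(R')\ge2C''/(\delta\alpha)$. Then $f((R',z])\le\delta\alpha/2$, and so $f((R,R'])\ge\delta\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} (existence)]
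Lemma \ref{lem:key} with $R=\alpha=1$ gives $\bar f_n(1)\le C_0$ for all $n$. Given $\alpha>0$, set $R_0=1$, and let $R_{j+1}$ be the number $R'$ associated with $R_j$ and $\alpha$. If $\bar f_n(R_j)\ge\alpha$, the lemma applies at $R_0,\dots,R_{j-1}$ and gives $j\delta\alpha/2\le C_0$. Hence for a fixed $j>2C_0/(\delta\alpha)$ we have $\bar f_n(R_j)<\alpha$ for all $n$.

Together with Lemma \ref{lem:small}, this shows that the measures $(1+k)f_n$ are bounded and tight, both at infinity and at zero. Lemma \ref{lem:limit} with $g=1+k$ yields a solution.
\end{proof}

\section{Nonexistence results: Continuous model}\label{sec:nonex}

For general kernels, Lemma \ref{lem:flux} gives the following obstruction.

\begin{proposition}\label{prop:nonex}
Let $\Sigma=[1,\infty)$. Suppose that for every $u\ge1$ there is $C_u$ such that
\[
xK(x,y)\le C_uK(u,x)K(u,y)\quad\text{for }u\le x\le y .
\]
Then there is no stationary injection solution.
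\end{proposition}

\begin{proof}
A solution $f$ is not zero, so by \eqref{eq:weak} there is $u$ with $\int K(u,y)f(dy)<\infty$. The pairs with $x\wedge y\ge u$ then make a finite contribution to $\iint(x\wedge y)K\dff$. By \eqref{eq:weak}, so do the other pairs. This contradicts Lemma \ref{lem:flux}.
\end{proof}

The necessity of \eqref{eq:walk} requires more. We first show that a walk with steps drawn from $kf$ has finite mean lifetime for \emph{one} killing rate. We then show that this walk is much faster than the walk driven by $\eta$, which gives the conclusion for \emph{all} rates.

\begin{proof}[Proof of Theorem \ref{thm:all} (necessity)]
We may assume \eqref{eq:sum}. Let $f$ be a solution, and put $\nu=kf$, $F=\norm f$ and $V=\norm\nu$. Using \eqref{eq:weak} with a test function such that $\int\varphi\,df>0$, we see that $F$ and $V$ are finite. Hence $\iint K\dff<\infty$, the source is finite, and \eqref{eq:weak2} holds. We normalize $\norm\eta=1$.

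Let $Y$ have law $\mu=\nu/V$ and let $\xi$ have law $\eta$. Since $\iint(x\wedge y)K\dff\le2c_2F\int y\,\nu(dy)$, Lemma \ref{lem:flux} gives $\E Y=\infty$. For $\varphi=\one_{(s,\infty)}$ we have $-\Delta\varphi\le\one_{\{x,y>s\}}$, so \eqref{eq:weak2} gives
\begin{equation}\label{eq:tails}
\PP(\xi>s)\le c_2V\bar f(s)\,\PP(Y>s).
\end{equation}

\emph{Step 1: $U^\mu_\beta$ is finite for $\beta=c_2F/(c_1V)$.} Write $K=p\,(k(x)+k(y))$, where $p$ is symmetric and $c_1\le p\le c_2$. By symmetry, \eqref{eq:weak2} becomes
\[
\iint p\,[\varphi(x+y)-\varphi(x)]\,\nu(dy)f(dx)+\int\varphi\,d\eta=\iint p\,\varphi(y)\,\nu(dy)f(dx).
\]
For bounded non-decreasing $\varphi\ge0$ this implies
\[
\int\varphi\,d\eta\le c_1V\int\big[(1+\beta k(x))\varphi(x)-\E\,\varphi(x+Y)\big]f(dx).
\]
Let $\varphi_j$ be the sum of the first $j$ terms of the series defining $U^\mu_\beta$. It is bounded and non-decreasing, and
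\[
(1+\beta k(x))\varphi_j(x)\le e^{\beta k(x)}\varphi_j(x)\le1+\E\,\varphi_j(x+Y).
\]
Hence $\int\varphi_j\,d\eta\le c_1VF$. We conclude by monotone convergence and Lemma \ref{lem:U}(a).

\emph{Step 2: $U^{\mu_L}_{2\beta}$ is finite for every $L>0$, where $\mu_L$ is the law of $L+Y$.} Let $Y_1,Y_2,\dots$ be independent copies of $Y$, and set
\[
T_i=Y_1+\dots+Y_i,\qquad T_j'=Lj+Y_2+Y_4+\dots+Y_{2j}.
\]
Since $\E Y=\infty$, the strong law of large numbers gives $x_0>0$ such that the event
\[
\Omega=\{x_0+Y_1+Y_3+\dots+Y_{2j-1}\ge Lj\ \text{ for all }j\ge1\}
\]
has positive probability. It is independent of $(T_j')$, and on it $x_0+T_i\ge T_j'$ for $i\in\{2j,2j+1\}$. Therefore
\[
\E\exp\Big(-\beta\sum_{i=0}^{2n+1}k(1+x_0+T_i)\Big)\ge\PP(\Omega)\,\E\exp\Big(-2\beta\sum_{j=0}^nk(1+T_j')\Big).
\]
Summing over $n$ gives $\PP(\Omega)\,U^{\mu_L}_{2\beta}(1)\le U^\mu_\beta(1+x_0)<\infty$.

\emph{Step 3: comparison of the two walks.} Let $\sigma\in(0,1)$. By \eqref{eq:tails} there is $R>0$ with $\PP(\xi>s)\le\sigma\PP(Y>s)$ for $s\ge R$. Put $L=R/\sigma$ and $U=U^{\mu_L}_{2\beta}$. By \eqref{eq:rec},
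\begin{equation}\label{eq:Uineq}
1+\E\,U(x+L+Y)-U(x)\le\beta'k(x)U(x)\quad\text{for }x\ge1,
\end{equation}
where $\beta'=2\beta e^{2\beta k(1)}$ does not depend on $\sigma$. The function $\Phi(x)=\int_0^LU(x+s)\,ds$ is non-decreasing and locally Lipschitz. From \eqref{eq:Uineq} and the monotonicity of $U$ and $k$ we get, for $x\ge1$,
\begin{gather*}
\E\,\Phi(x+Y)-\Phi(x)\le\beta'k(x)\Phi(x)-L,\\
\Phi(x+R)-\Phi(x)=\int_0^R[U(x+s+L)-U(x+s)]\,ds\le\beta'k(x)\int_0^RU(x+s)\,ds\le\sigma\beta'k(x)\Phi(x).
\end{gather*}
Splitting the next integral at $s=R$, we find
\begin{align*}
\E\,\Phi(x+\xi)-\Phi(x)&=\int_0^\infty\Phi'(x+s)\,\PP(\xi>s)\,ds\\
&\le\Phi(x+R)-\Phi(x)+\sigma\big[\E\,\Phi(x+Y)-\Phi(x)\big]\le2\sigma\beta'k(x)\Phi(x)-R .
\end{align*}
By Lemma \ref{lem:U}(c), $U^\eta_{2\sigma\beta'}$ is finite. Since $\sigma$ is arbitrarily small, Lemma \ref{lem:U}(b) gives \eqref{eq:walk}.
\end{proof}

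\section{Explicit form of the criteria}\label{sec:explicit}

\begin{proof}[Proof of Corollary \ref{cor:moment}]
(a) We may assume that $\norm\eta=1$. Since $k(S_i)\le k(S_1)$, the series in \eqref{eq:walk} is at least $\E[(e^{\ep k(S_1)}-1)^{-1}]$. So $\int(1/k)\,d\eta<\infty$ is necessary.

For sufficiency put $\Phi=1/k$. Then $\Phi(x)/x$ is non-increasing on $[1,\infty)$ and tends to zero. For $x\ge1$ and $y>0$,
\[
0\le\Phi(x+y)-\Phi(x)\le y\,\frac{\Phi(x+y)}{x+y}\le\Phi(\max\{1,y\}).
\]
By dominated convergence, $\E\,\Phi(x+S_1)-\Phi(x)\le\ep/2$ for large $x$. Since $\ep k\Phi=\ep$, Lemma \ref{lem:U}(c) applies with $c=\ep/2$, and \eqref{eq:walk} follows.

For \eqref{eq:power} we have $k(x)=x^{-|\gamma+2\lambda|}$, so only the case $|\gamma+2\lambda|\ge1$ remains. Under \eqref{eq:sum} we then have $(x\wedge y)K\le2c_2(1+k(x))(1+k(y))$. Any solution satisfies $\int(1+k)\,df<\infty$, which contradicts Lemma \ref{lem:flux}.

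(b) By \eqref{eq:gauge} we may assume that $K\asymp k(x\wedge y)$. A solution is then a finite measure, and \eqref{eq:weak} with $\varphi=1/k$ gives $\int(1/k)\,d\eta\le C\norm f^2$. Conversely, suppose that this integral is finite. There is a positive, concave, unbounded function $\ell$ on $[0,\infty)$ with $\int(\ell/k)\,d\eta<\infty$. For $\theta=\ell/k$ the ratio $\theta(x)/x$ is non-increasing, so $\Delta\theta\le0$. Each $g_L$ is bounded, and $\theta(x)K(x,y)\ge c\,\ell(x)$ for $x\le y$. Thus Proposition \ref{prop:ex1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Class} (S). The integrand in \eqref{eq:crit} is comparable to $k(x)$, which gives the stated form of the condition. If $k$ is non-decreasing, \eqref{eq:crit} holds, and a solution exists by Corollary \ref{cor:moment}(b).

If $k$ is non-increasing, we extend $a$ and $k$ as constants to $(0,1]$ and use Theorem \ref{thm:all} with $b=ak$. Let $\eta$ be supported in $[1,L]$, so that $i\le S_i\le Li$. If \eqref{eq:crit} holds, then $\sum_{i\le n}k(Li)/\log n\to\infty$, and \eqref{eq:walk} follows. Conversely, \eqref{eq:walk} implies that the sequence $\exp(-\ep\sum_{i\le n}k(i))$ is summable. Being decreasing, it is $o(1/n)$. Hence $\sum_{i\le n}k(i)\ge\ep^{-1}\log n$ for large $n$. As $\ep$ is arbitrary, \eqref{eq:crit} holds.

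\emph{Class} (H). For $u\le x\le y$ we have, with constants depending on $u$,
\begin{equation}\label{eq:hom}
\frac{xK(x,y)}{K(u,x)K(u,y)}\asymp\frac{\psi(y/x)}{\psi(x/u)\psi(y/u)} .
\end{equation}
Suppose that $\psi$ decreases to zero. Then the right-hand side is at least $1/\psi(x/u)$, which tends to infinity with $x$. For $u=1$ this gives \eqref{eq:crit}. Moreover $g_L(y)\le C_LK(L,y)$ for $y\ge L$, so the case $u=L$ shows that Proposition \ref{prop:ex1} applies with $\theta(x)=x$. This only requires $\int x\,d\eta<\infty$.

If $\psi$ does not tend to zero, it is non-decreasing or comparable to a constant. Then \eqref{eq:hom} is bounded for each $u$. So \eqref{eq:crit} fails, and there is no solution by Proposition \ref{prop:nonex}.

\emph{Class} (P). The function $(r,t)\mapsto tW(r/t)$ is Lipschitz on $\{0\le r\le t\}$, so $K$ is doubling. Let $w(s)=s+W(s)-(1+s)W(0)$ and $\rho=\max w$. Then $\rho\ge w(0)=0$. We have $h(y^s,y)\asymp y^{w(s)}$, and hence $h^*(y)\asymp y^\rho$. The expression in \eqref{eq:crit} equals $\int_0^1h(y^s,y)\,ds$, which tends to infinity if and only if $\rho>0$. In that case Proposition \ref{prop:ex2} gives a solution. If $\rho=0$, then $h$ is bounded on $\{x\le y\}$. Since $K(u,\cdot)\asymp K(1,\cdot)$ for each $u$, Proposition \ref{prop:nonex} excludes a solution.
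\end{proof}

\section{Existence and non-existence results: Discrete and multicomponent models}\label{sec:discrete}

Let $d\ge1$, and let $\Sigma$ now be a relatively closed subset of $[0,\infty)^d\setminus\{0\}$ which is stable under addition. We write $|x|=x_1+\dots+x_d$. Definition \ref{def:sol} makes sense on $\Sigma$. For $\Sigma=\N_0^d\setminus\{0\}$, $f=\sum n_\alpha\delta_\alpha$ and $\eta=\sum s_\alpha\delta_\alpha$, it is the discrete system
\[
n_\alpha\sum_\beta\mathcal K(\alpha,\beta)n_\beta=\frac12\sum_{\beta+\beta'=\alpha}\mathcal K(\beta,\beta')n_\beta n_{\beta'}+s_\alpha .
\]

\begin{theorem}
Let $\mathcal K$ be continuous and symmetric on $\Sigma^2$, with $\mathcal K(x,y)\asymp K(|x|,|y|)$. Then Theorems \ref{thm:main} and \ref{thm:all} and Corollary \ref{cor:moment} hold for $\mathcal K$ and $0\ne\eta\in\M(\Sigma)$. Their hypotheses and criteria are imposed on $K$ and on the image of $\eta$ under $x\mapsto|x|$. For the statements made on $[1,\infty)$, we assume that $|x|\ge1$ on $\Sigma$.
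\end{theorem}

\begin{proof}
The sets $I_n=\{x\in\Sigma:1/n\le|x|\le n\}$ are compact and exhaust $\Sigma$. With these sets and the cut-offs $\zeta_n(|x|)$, the proofs of Lemmas \ref{lem:trunc} and \ref{lem:limit} are unchanged. Boundedness and tightness of measures on $\Sigma$ are equivalent to the same properties of their images under $|\cdot|$.

In all remaining arguments we use weights $g(|x|)$ and test functions $\varphi(|x|)$, and we define $g_L$, $h$ and $h^*$ from $K$. These arguments use the kernel only through its symmetry and its size up to constant factors. Since $|x+y|=|x|+|y|$, they give the same estimates for the image measures.
\end{proof}

\section{Limits of the criteria}\label{sec:counter}

It is natural to ask whether \eqref{eq:crit} decides existence for every kernel. It does not. In each of the following examples $\Sigma=[1,\infty)$ and \eqref{eq:crit} holds, but there is no solution. The first kernel is smooth and doubling. The other two show that monotonicity cannot be dropped from Theorem \ref{thm:all} or from class (H).

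\begin{example}
Let $1<p\le2$, let $\eta\ne0$ be arbitrary, and let
\[
K(x,y)=\frac1x+\frac1y+\frac{\log^p(x+y)}{x+y}.
\]
Then $K(1,y)\asymp1$ and $\int_1^yK(x,y)\,dx\ge c\log^py$ for $y\ge2$, so \eqref{eq:crit} holds.

Suppose that $f$ is a solution. It is a finite measure and $K$ is bounded, so \eqref{eq:flux} applies. The contribution of $1/x+1/y$ to its right-hand side is at most $2\norm f\bar f(z/2)$, which tends to zero. Let $\chi(r)=(r\wedge r^{-1})^{1/4}$. For $z\ge2$, $x\le y$ and $y>z/2$,
\[
(x\wedge z)\frac{\log^p(x+y)}{x+y}\le C\,\frac{x\wedge z}z\,\chi(y/z)^2\log^pz\le C\chi(x/z)\chi(y/z)\log^pz .
\]
Hence $\int\chi(x/z)f(dx)\ge c(\log z)^{-p/2}$ for large $z$. Integration against $dz/z$ gives $\norm f=\infty$, a contradiction.
\end{example}

\begin{example}
Let $x_1=100$ and $x_{j+1}=\exp\sqrt{x_j}$. Choose a continuous $k:\R_*\to(0,1]$ with $k=1$ on $[x_j,2x_j]$ and $k\le\exp(-x_j^2)$ on $[4x_j,x_{j+1}/2]$. Let $K=k(x)+k(y)$ and $\eta=\delta_1$. For $2x_j\le y\le2x_{j+1}$, both $\int_1^yk$ and $\sum_{i\le y}k(i)$ are at least $x_j-1$, while $\log y\le1+\sqrt{x_j}$. So \eqref{eq:crit} and \eqref{eq:walk} hold.

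Suppose that $f$ is a solution. Put $F=\norm f<\infty$, $\nu=kf\le f$ and $v=\bar\nu/(4F)\le1/4$. The test functions $\one_{(z,\infty)}$ and $x\wedge z$ in \eqref{eq:weak2} give, respectively,
\[
\nu((z/2,z])^2\le F\bar\nu(z),\qquad z\,\bar\nu(z)^2\le1 .
\]
The first inequality implies $\bar\nu(z/2)\le2\sqrt{F\bar\nu(z)}$, that is, $v(z)\ge v(z/2)^2$. Since $v(1/2)>0$, iteration gives $v(z)\ge e^{-Cz}$ for $z\ge1$. For $v_j=v(x_j/2)$ we have
\[
v_j^8\le v(4x_j)\le v_{j+1}+\exp(-x_j^2).
\]
For large $j$ the last term is at most $v_j^8/2$, so $v_{j+1}\ge v_j^9$. Thus $\log(1/v_j)\le C9^j$. The second inequality now gives $\log x_j\le C9^j$, which is false.
\end{example}

\begin{example}
Let $\psi(r)=\exp(-r\sin^2\pi r)$, let $K(x,y)=(x+y)\psi(y/x)$ for $x\le y$, and let $\eta=\delta_1$. For $x\in[y/2,y]$ the integrand in \eqref{eq:crit} is at least $c\,y^{-1}\exp(x\sin^2\pi x)$, so \eqref{eq:crit} holds.

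By induction over the intervals $[j,j+1)$, any solution $f$ is concentrated on the integers, and $f(\{1\})>0$. Since $K(1,j)=1+j$ for integers $j$, \eqref{eq:weak} gives $\int x\,df<\infty$. As $(x\wedge y)K\le2xy$, this contradicts Lemma \ref{lem:flux}.
\end{example}

The last kernel is not doubling. We do not know whether \eqref{eq:crit} characterizes existence for all kernels which are both homogeneous and doubling.

\end{document}
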